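\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\F}{\mathbb F_q}
\newcommand{\rk}{{\rm rank}\,}

\begin{document}

\title{\bf A classification of the thin line regular prematroids, and the $Q$-polynomial property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The projective geometry $L_N(q)$ and the Attenuated Space poset $\mathcal A_q(N,M)$ are known to be $Q$-polynomial. In this article we take up the converse problem. Let $P$ denote a finite ranked meet-semilattice whose lower intervals are all Boolean algebras, or all projective geometries of order $q$. Assume that $P\setminus\{0\}$ is connected and that $P$ has rank at least four. Let $R$ and $L$ denote the raising and lowering matrices of $P$. We show that the following are equivalent: (i) the subconstituent algebra of $P$ is thin; (ii) $LR$ and $RL$ commute; (iii) $P$ is a truncation of a Hamming matroid, an attenuated space, an attenuated polar space, or a twisted attenuated polar space. The twisted family exists only in characteristic two, and it contains the poset of stabilizer groups on $n$ qubits. We then assume that $P$ is uniform, or that $P$ is $Q$-polynomial with weights that depend only on the rank. We show that $P$ is a truncated Boolean algebra, a Hamming matroid, a truncated projective geometry, an attenuated space, or a classical polar space.
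\end{abstract}

\section{Introduction}

The $Q$-polynomial property was first studied for distance-regular graphs \cite{bannai,bcn,dkt}. Terwilliger extended it to arbitrary graphs by allowing a weighted adjacency matrix \cite{Lnq}. Building on work of Ghosh and Srinivasan \cite{murali}, he found $Q$-polynomial structures for the projective geometry $L_N(q)$ \cite{Lnq} and for the Attenuated Space poset $\mathcal A_q(N,M)$ \cite{att}. Fern\'andez, Maleki, Miklavi\v{c} and Monzillo found one for the Hamming poset \cite{fmmm1}, and related the property to uniform structures \cite{fmmm2}. These results start from a given poset or from a given uniform structure. One would like to know which posets can occur.
\medskip

\noindent The three posets above are line regular prematroids. This means that they are ranked meet-semilattices whose lower intervals are Boolean algebras or projective geometries of a fixed order. The class is very large; it contains every finite simplicial complex. The closest earlier classification is due to Terwilliger \cite{qm}, and concerns the regular quantum matroids of rank at least four. There one assumes, besides line regularity, an augmentation axiom and two further regularity conditions. That theorem builds on the characterizations of polar spaces \cite{bs,tits} and is related to Sprague's characterization of attenuated spaces \cite{sprague}. A different axiom system, that of a uniform poset, was introduced in \cite{uniform}.
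\medskip

\noindent We classify the connected line regular prematroids of rank at least four under one algebraic assumption: that $LR$ and $RL$ commute. Here $R$ is the raising matrix and $L=R^t$. This assumption holds whenever the poset is uniform, or thin, or $Q$-polynomial with weights that depend only on the rank. We show that it forces the poset to be a truncation of a member of one of four explicit families. This is our main result; see Theorem \ref{thm:main}. Two of the families are the Hamming matroids and the attenuated spaces. The third comes from a degenerate polar space by deleting the radical. The fourth is a twisted version of the third, and occurs only for quadrics in characteristic two. In Theorem \ref{thm:Q} we apply the classification to show that a $Q$-polynomial or uniform structure can exist only on the classical posets.
\medskip

\noindent We would like to credit some ideas used below. The cocycle that defines the twisted family is familiar from the theory of extraspecial $2$-groups and from the square of Mermin and Peres \cite{mermin}; see also \cite{okay}. For hyperbolic quadrics it was recently used by Qiao, Xia, Ge and Koolen \cite{qiao} to construct new distance-regular graphs. Our cocycles belong to the sheaf theory on buildings of Ronan and Smith \cite{rs}. Lemma \ref{lem:sc} is a form of the known simple connectivity of affine polar spaces; compare \cite{cp}. The count in Lemma \ref{lem:arc} is classical in the theory of maximal arcs.
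\medskip

\noindent Section 2 contains preliminaries, and Section 3 describes the four families. In Section 4 we express the commutation relation in combinatorial terms. In Section 5 we describe how a point is joined to a maximal element. In Section 6 we pass to a quotient geometry, which is a projective space or a polar space. In Section 7 we recover the poset from this geometry and a cocycle, and in Section 8 we determine the cocycles. Section 9 contains the classification. In Section 10 we consider the $Q$-polynomial property. In Section 11 we comment on the hypotheses.

\section{Preliminaries}

A {\it prematroid} is a finite ranked meet-semilattice $P$ in which every interval $[0,x]$ is a modular atomic lattice. The elements of rank $1,2,3$ are called {\it points}, {\it lines}, {\it planes}. We identify an element with the set of points below it. We write $x\lessdot y$ when $y$ covers $x$, and we then call $x$ a {\it hyperplane} of $y$. Two elements are {\it joinable} whenever they have a common upper bound. Distinct joinable points are {\it collinear}, and are {\it neighbors} in the {\it collinearity graph}. We call $P$ {\it connected} whenever this graph is connected. The {\it rank $N$ truncation} of $P$ consists of the elements of rank at most $N$.
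\medskip

\noindent We call $P$ {\it $q$-line regular} whenever every line has $q+1$ points. In this case each $[0,x]$ is a Boolean algebra (if $q=1$) or a projective geometry of order $q$ (if $q\ge2$). Write $[i]=1+q+\cdots+q^{i-1}$.
\medskip

\noindent Let $V=\mathbb C^P$, with the usual Hermitean form. The matrix $R$ has $(y,z)$-entry $1$ if $z\lessdot y$, and $0$ otherwise. Define $L=R^t$; this matrix is called $L'$ in \cite{att}. Let $E^*_i$ denote the coordinate projection onto the elements of rank $i$. The {\it subconstituent algebra} $T$ is generated by $R$, $L$ and the $E^*_i$. It is closed under the conjugate-transpose map, so $V$ is an orthogonal direct sum of irreducible $T$-modules. For such a module $Y$, the $i$ with $E^*_iY\ne0$ form an interval $r\le i\le r+\delta$. We call $r$ the {\it endpoint} and $\delta$ the {\it diameter}. We call $P$ {\it thin} whenever $\dim E^*_iY\le1$ for all $i$ and $Y$.
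\medskip

\noindent We will use three known results. For the first, uniform posets are defined in \cite[Definition~2.2]{uniform}.

\begin{theorem}\label{thm:uni} {\rm (See \cite[Theorem~2.5, Section~3]{uniform}).}
A uniform poset is thin, and its irreducible $T$-modules are determined up to isomorphism by their endpoint and diameter. The Boolean algebras, Hamming matroids, projective geometries and classical polar spaces are uniform.
\end{theorem}

\begin{theorem}\label{thm:qm} {\rm (See \cite[Theorem~39.6]{qm}).}
Let $P$ denote a line regular prematroid of rank $n\ge4$ that is not a lattice. Assume the following.
\begin{enumerate}
\item[\rm (i)] If $\rk x<\rk y$, then some point of $y$ outside $x$ is joinable with $x$.
\item[\rm (ii)] All elements of rank $n-1$ have the same number of covers.
\item[\rm (iii)] For $x$ of rank $n-1$ and $y$ of rank $n$ with $x\wedge y\lessdot x$, the number of pairs $x',y'$ with $x\lessdot y'$, $x'\lessdot y'$, $x'\lessdot y$ is constant.
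\end{enumerate}
Then $P$ is a truncated Boolean algebra, a Hamming matroid, a truncated projective geometry, an attenuated space, or a classical polar space.
\end{theorem}

\begin{theorem}\label{thm:bs} {\rm (See \cite{bs} and \cite[Chapters~7,~8]{tits}).}
Consider a finite partial linear space in which every line has at least three points, and every point is collinear with one or all points of each line not through it. Assume that no point is collinear with all others, and that there is a projective subspace of rank at least four. Then the space is a classical polar space.
\end{theorem}

\section{The four families}

In this section we describe the posets that appear in the classification, and show that they are thin.

\begin{definition}\rm
Take $n$ disjoint sets of size $m\ge1$. The {\it Hamming matroid} $H(n,m)$ consists of the subsets of their union that meet each of them at most once. For $m=1$ this is a Boolean algebra.
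\end{definition}

\begin{definition}\rm
A {\it base geometry} $\Pi$ is a vector space $H$ over $\F$, together with one of the following.
\begin{enumerate}
\item[\rm (i)] The zero form. We call $\Pi$ a {\it projective space}.
\item[\rm (ii)] A nondegenerate alternating form (with $q$ odd), Hermitean form, or quadratic form. We call $\Pi$ a {\it polar space}.
\end{enumerate}
Let $\langle\,,\,\rangle$ denote the associated sesquilinear form, linear in the first argument. A subspace is {\it singular} whenever the defining form vanishes on it. A vector is singular whenever its span is. The {\it rank} $n$ of $\Pi$ is the dimension of a maximal singular subspace.
\end{definition}

\noindent For $q$ even, a symplectic polar space is isomorphic to a parabolic quadric, and we use the quadric. Fix $M\ge0$ and write $W=\F^M$.

\begin{definition}\label{def:coc}\rm
Let $\omega(u,v)\in W$ be defined for all $u,v\in H$ that span a singular subspace. A {\it section} over a singular subspace $U$ is a map $\sigma:U\to W$ such that
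\begin{align*}
\sigma(\lambda u)=\lambda\sigma(u),\qquad \sigma(u+v)=\sigma(u)+\sigma(v)+\omega(u,v)\qquad(u,v\in U,\ \lambda\in\F).
\end{align*}
We call $\omega$ a {\it cocycle} whenever every singular subspace has a section. In this case, let $P(\Pi,\omega)$ denote the set of pairs $(U,\sigma)$ with $\sigma$ a section over $U$, ordered by restriction. We call $\omega$ a {\it coboundary on} a subspace $H'$ whenever some function on the singular vectors of $H'$ restricts to a section over each singular subspace of $H'$.
\end{definition}

\noindent The sections over $U$ form a coset of ${\rm Hom}(U,W)$. So two sections agree on a subspace, and $P(\Pi,\omega)$ is a $q$-line regular prematroid of rank $n$. Its isomorphism class is unchanged if we add to $\omega$ a coboundary on $H$, or change the basis of $W$.

\begin{definition}\label{def:fam}\rm
\begin{enumerate}
\item[\rm (i)] For a projective space $\Pi$, the poset $P(\Pi,0)$ is the {\it attenuated space} $\mathcal A_q(n,M)$. To see this, identify $(U,\sigma)$ with the graph of $\sigma$ in $H\oplus W$. For $M=0$ we get $L_n(q)$.
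\item[\rm (ii)] For a polar space $\Pi$, we call $P(\Pi,0)$ the {\it attenuated polar space} $\Pi(M)$. For $M=0$ we get the classical polar space poset.
\item[\rm (iii)] Let $q$ be even, let $\Pi$ be given by a quadratic form $Q$, and let $M\ge1$. Choose a bilinear form $\kappa$ on $H$ with $\kappa(v,v)=Q(v)$, and choose $0\ne w\in W$. We call $P(\Pi,\sqrt{\kappa}\,w)$ the {\it twisted attenuated polar space} $\widetilde\Pi(M)$.
\end{enumerate}
\end{definition}

\noindent We comment on (iii). On a singular subspace $\kappa$ is alternating, so it is the polar form of a quadratic form $\ell$, and $\sqrt\ell\,w$ is a section. Two choices of $\kappa$ differ by an alternating form on $H$, so the cocycles differ by a coboundary.

\begin{lemma}\label{lem:mermin}
For $n\ge2$ the posets $\Pi(M)$ and $\widetilde\Pi(M)$ have nonisomorphic point-line geometries.
\end{lemma}
\begin{proof}
In each poset, two points have the same neighbors if and only if they lie over the same point of $\Pi$. In $\Pi(M)$ there is a set that contains one point from each such class and is closed under lines. In $\widetilde\Pi(M)$ such a set gives a function $\ell$ on the singular vectors with $\ell(u)+\ell(v)+\ell(u+v)=\kappa(u,v)$ for orthogonal $u,v$. Take orthogonal hyperbolic pairs $e_1,f_1$ and $e_2,f_2$. Choose $\kappa$ with $\kappa(e_i,f_i)=1$ and all other values on these four vectors zero. Add the equations for the rows and columns of
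\begin{align*}
\begin{pmatrix} e_1&e_2&e_1+e_2\\ f_2&f_1&f_1+f_2\\ e_1+f_2&e_2+f_1&e_1+e_2+f_1+f_2\end{pmatrix}.
\end{align*}
The result is $0=1$.
\end{proof}

\begin{proposition}\label{prop:thin}
Every truncation of $H(n,m)$ or $P(\Pi,\omega)$ is thin.
\end{proposition}
\begin{proof}
A poset is thin if and only if $V$ is a direct sum of $T$-modules that meet each $E^*_iV$ in dimension at most one. This property passes to truncations. By Theorem \ref{thm:uni}, it remains to consider $P(\Pi,\omega)$.

The characters of ${\rm Hom}(U,W)$ correspond to the elements $\chi\in U\otimes W^*$. The {\it support} of $\chi$ is the least subspace $S$ with $\chi\in S\otimes W^*$. For each $\chi$ with singular support $S$, choose a nonzero function $h$ on the sections over $S$ that transforms by $\chi$. For each singular $U\supseteq S$, let $h_U\in V$ have entry $h(\sigma|_S)$ at $(U,\sigma)$, and entry $0$ at the pairs with a different subspace. As $\chi$ and $U$ vary, these vectors form a basis of $V$. We have
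\begin{align*}
Rh_U=\sum_{U\lessdot U'}h_{U'},\qquad\qquad Lh_U=q^M\sum_{S\subseteq U'\lessdot U}h_{U'}.
\end{align*}
The hyperplanes $U'\not\supseteq S$ contribute nothing, because $\chi$ is nontrivial on ${\rm Hom}(U/U',W)$. So, up to the factor $q^M$, the $h_U$ span a copy of the standard module for the poset of singular subspaces containing $S$. That poset is a projective geometry or a polar space, and is thin by Theorem \ref{thm:uni}.
\end{proof}

\section{The commutation relation}

In this section, $P$ denotes a $q$-line regular prematroid of rank $N$. Let $y,y'$ have rank $i$, and let $y\wedge y'$ have rank $i-2$. Define
\begin{align*}
\nu(y,y')=\bigl|\{w \mid y\wedge y'\lessdot w\lessdot y,\ \ w\mbox{ is joinable with }y'\}\bigr|.
\end{align*}

\begin{lemma}\label{lem:C}
The matrices $LR$ and $RL$ commute if and only if both
\begin{enumerate}
\item[\rm (i)] elements that cover a common element have equally many covers;
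\item[\rm (ii)] $\nu(y,y')=\nu(y',y)$ whenever these numbers are defined.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrices are symmetric, so they commute if and only if $(RL)(LR)$ is symmetric. Let $y\ne y'$ have rank $i$. The $(y,y')$-entry of $(RL)(LR)$ is $q+1$ times the number of pairs $w,z$ with $w\lessdot y$, $y'\lessdot z$ and $w\le z$. For such a pair, $w\wedge y'$ has rank at least $i-2$ by modularity. So the number is $0$ if $\rk y\wedge y'<i-2$, and it is $\nu(y,y')$ if $\rk y\wedge y'=i-2$. If $\rk y\wedge y'=i-1$, then $w=y\wedge y'$ contributes the number of covers of $y'$. The other $w$ contribute $[i]-1$ if $y,y'$ are joinable, and $0$ if not. The result follows.
\end{proof}

\noindent From now until the end of Section 7, we assume that $P$ is connected, that $N\ge4$, and that $LR$ and $RL$ commute.

\begin{lemma}\label{lem:ex}
Let $0\ne c\lessdot y$ and $c<z$, with $\rk z=\rk c+2$ and $y\not\le z$. Let $\alpha(y,z)$ denote the number of $x$ such that $c\lessdot x\lessdot z$ and $x$ is joinable with $y$. Then
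\begin{align*}
\alpha(y,z)=\nu(y',y)>0
\end{align*}
for every hyperplane $y'$ of $z$ that is not above $c$. Such a hyperplane exists.
\end{lemma}
\begin{proof}
The hyperplane exists because $c\ne0$. We have $y\wedge y'=c\wedge y'\lessdot c$. The map $w\mapsto c\vee w$ is a bijection from the elements counted by $\nu(y',y)$ to those counted by $\alpha(y,z)$. Also $\nu(y',y)=\nu(y,y')$, and the latter number counts $c$.
\end{proof}

\begin{lemma}\label{lem:conn}
For $0\le i<N$, all elements of rank $i$ have the same number $u_i>0$ of covers. Any two elements of rank $N$ are linked by a sequence in which consecutive terms share a hyperplane.
\end{lemma}
\begin{proof}
For $1\le i<N$, let $G_i$ denote the graph on the elements of rank $i$, in which two elements are adjacent whenever they have a common cover. By assumption $G_1$ is connected, and $u_1$ is well defined by Lemma \ref{lem:C}(i).

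Assume that $G_i$ is connected. Then the elements of rank $i+1$ are linked through shared hyperplanes. By Lemma \ref{lem:C}(i) they have equally many covers. Suppose that $i+1<N$, so that this number is positive. Let $y,y'$ share the hyperplane $c$, and choose $z$ covering $y'$. By Lemma \ref{lem:ex}, $y$ is equal or adjacent in $G_{i+1}$ to a hyperplane of $z$. So $y,y'$ are connected in $G_{i+1}$, and $G_{i+1}$ is connected. The result follows by induction.
\end{proof}

\section{Joining a point to a maximal element}

Let $X$ have rank $N$, and let $d$ denote a point outside $X$. Let $J=J(d,X)$ denote the set of hyperplanes of $X$ that are joinable with $d$. Our next goal is to describe $J$.

\begin{lemma}\label{lem:J}
The set $J$ is nonempty. An element $x\le X$ is joinable with $d$ if and only if $x$ lies below a member of $J$.
\end{lemma}
\begin{proof}
Let $0\ne x\le X$ be joinable with $d$, with $\rk x\le N-2$. Apply Lemma \ref{lem:ex} with $c=x$, $y=x\vee d$ and $z\le X$. We get a cover of $x$ below $X$ that is joinable with $d$. Repeating this, we find that $x$ lies below a member of $J$.

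Now fix $d$ and let $X$ vary. Say that $X$ {\it reaches} $d$ whenever $X$ contains $d$ or a neighbor of $d$. In that case, by the first paragraph, $X$ has a hyperplane that consists of neighbors of $d$ and possibly $d$ itself. This hyperplane meets every other hyperplane of $X$. So every element of rank $N$ that shares a hyperplane with $X$ reaches $d$. By Lemma \ref{lem:conn}, every element of rank $N$ reaches $d$. The result follows.
\end{proof}

\begin{lemma}\label{lem:const}
There exists $\alpha$ such that every $c\le X$ of rank $N-2$ lies below $0$ or $\alpha$ members of $J$.
\end{lemma}
\begin{proof}
Let $y\in J$ and $X'=y\vee d$. For $c\lessdot y$, the number of members of $J$ above $c$ is $\alpha(c\vee d,X)$. Let $c'\ne c$ denote another hyperplane of $y$, and choose $y'\ne y$ with $c'\lessdot y'\lessdot X$. Then $y'$ is a hyperplane of $X$ not above $c$, and $c\vee d$ is a hyperplane of $X'$ not above $c'$. By Lemmas \ref{lem:C}(ii), \ref{lem:ex},
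\begin{align*}
\alpha(c\vee d,X)=\nu(y',c\vee d)=\nu(c\vee d,y')=\alpha(y',X').
\end{align*}
The last term does not depend on $c$. Since $y$ has at least three hyperplanes, $\alpha(c\vee d,X)$ is the same for all $c\lessdot y$. Any two members of $J$ share a hyperplane, so this value does not depend on $y$.
\end{proof}

\begin{lemma}\label{lem:arc}
One of the following holds:
\begin{enumerate}
\item[\rm (i)] $J$ consists of one hyperplane;
\item[\rm (ii)] $J$ consists of the hyperplanes that miss a fixed point of $X$;
\item[\rm (iii)] $J$ consists of all hyperplanes of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the dual of $[0,X]$, the set $J$ is a nonempty set of points that meets each line in $0$ or $\alpha$ points. If $\alpha=1$ we get (i), and if $\alpha=q+1$ we get (iii). Assume that $2\le\alpha\le q$. A subspace of rank $j$ that meets $J$ does so in $v_j=1+[j-1](\alpha-1)$ points.

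Take a plane that meets $J$. A point of this plane outside $J$ lies on $v_3/\alpha<q+1$ of its lines that meet $J$. So the plane contains a line that misses $J$. Now take a subspace of rank $4$ containing the plane. Its planes through this line partition its $v_4$ points of $J$. Therefore $v_3$ divides $v_4=qv_3-(q-\alpha)$. Since $v_3>q$, we get $\alpha=q$. The complement of $J$ now meets each line in $1$ or $q+1$ points, so it is a hyperplane of the dual. This is (ii).
\end{proof}

\begin{proposition}\label{prop:flag}
Let $x\in P$ have rank less than $N$, and let $d$ denote a point outside $x$. Then $d$ is joinable with $x$ if and only if $d$ is collinear with every point of $x$. If $x$ is a line, then $d$ is collinear with $1$, $q$ or $q+1$ of its points.
\end{proposition}
\begin{proof}
Choose $X\ge x$ of rank $N$. The result is clear if $d\in X$. Otherwise it follows from Lemmas \ref{lem:J}, \ref{lem:arc}.
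\end{proof}

\begin{proposition}\label{prop:q1}
If $q=1$ then $P$ is a truncation of a Hamming matroid.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:flag}, every point is adjacent to at least one end of each edge of the collinearity graph. So this graph is complete multipartite. It is regular by Lemma \ref{lem:conn}, so its parts have equal size. By Proposition \ref{prop:flag}, $P$ consists of its cliques of size at most $N$.
\end{proof}

\section{Twins}

In this section and the next, we assume that $q\ge2$. Two points are called {\it twins} whenever they have the same neighbors. This is an equivalence relation, and distinct twins are not collinear.

\begin{lemma}\label{lem:twin}
Let $d,e$ denote distinct noncollinear points. Then either $d,e$ are twins, or every line through $e$ contains exactly one neighbor of $d$.
\end{lemma}
\begin{proof}
Let $X$ have rank $N$ and contain $e$. In case (i) of Lemma \ref{lem:arc}, every line of $X$ through $e$ has one neighbor of $d$. In case (ii), every such line has $q$ neighbors of $d$. Case (iii) does not occur. So coplanar lines through $e$ contain equally many neighbors of $d$. By Lemma \ref{lem:ex}, any two lines through $e$ are linked by coplanar lines through $e$. So the number is $1$ for all lines through $e$, or $q$ for all of them. In the second case, every neighbor of $e$ is a neighbor of $d$. The collinearity graph is regular, so $d,e$ are twins.
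\end{proof}

\noindent Let $\pi$ send each point to its class of twins. Let $\Pi$ denote the geometry whose points are these classes, and whose lines are the images of the lines of $P$.

\begin{proposition}\label{prop:Pi}
All classes have the same size $m$, and $\Pi$ is a base geometry over $\F$ of rank $n\ge N$.
\end{proposition}
\begin{proof}
Let $d,e$ be collinear, and let $d'\ne d$ be a twin of $d$. Let $c$ denote a third point of $d\vee e$. Then $c$ is collinear with $d'$ and $e$. It is not joinable with $d'\vee e$, since the resulting plane would contain both $d$ and $d'$. By Proposition \ref{prop:flag} and Lemma \ref{lem:twin}, $c$ has a twin on $d'\vee e$. So the lines $d\vee e$ and $d'\vee e$ have the same image. It follows that $\Pi$ is a partial linear space with $q+1$ points on each line.

The lines through $c$ give a bijection between the classes of $d$ and $e$. By connectivity all classes have the same size. In particular, the collinearity graph of $\Pi$ is regular. By Lemma \ref{lem:twin}, a point of $\Pi$ is collinear with one or all points of each line not through it. The image of an element of rank $N$ is a projective subspace of rank $N$.

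If some point of $\Pi$ is collinear with all others, then all points are. By Proposition \ref{prop:flag}, each triangle then lies in a projective plane. So $\Pi$ is a projective space over $\F$, by the theorem of Veblen and Young. Otherwise $\Pi$ is a classical polar space, by Theorem \ref{thm:bs}.
\end{proof}

\noindent Let $U$ denote a singular subspace of $\Pi$. A {\it sheet over} $U$ is a set of points of $P$ that is closed under lines and is mapped bijectively onto the points of $U$.

\begin{lemma}\label{lem:sheet}
Let $x$ denote a sheet over a hyperplane $U'$ of $U$. Let $d$ lie over a point of $U$ outside $U'$. Then exactly one sheet over $U$ contains $x$ and $d$. Moreover, $P$ consists of the sheets over the singular subspaces of dimension at most $N$.
\end{lemma}
\begin{proof}
The point $d$ is collinear with every point of $x$. The union of $d$ and the lines that join $d$ to $x$ is mapped bijectively onto $U$. Any two of these lines span a plane of $P$, by Proposition \ref{prop:flag}. So the union is a sheet, and it is clearly unique. The last assertion follows from Proposition \ref{prop:flag} by induction on the dimension.
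\end{proof}

\section{From twins to cocycles}

Our next goal is to show that $P$ is a truncation of some $P(\Pi,\omega)$. If $m=1$, this holds with $M=0$ by Lemma \ref{lem:sheet}. So assume that $m>1$.

\begin{lemma}\label{lem:local}
Let $U$ denote a maximal singular subspace of $\Pi$. Then $m=q^M$ for some $M$, and the sheets over the subspaces of $U$ form a poset isomorphic to $\mathcal A_q(n,M)$.
\end{lemma}
\begin{proof}
These sheets form a $q$-line regular prematroid of rank $n\ge4$, which is not a lattice. We check the conditions of Theorem \ref{thm:qm} using Lemma \ref{lem:sheet}. For (i), take a point of $y$ whose image is outside $\pi(x)$. The number in (ii) is $m$. In (iii), $x'$ is one of the $q+1$ hyperplanes of $y$ above $x\wedge y$. It is joinable with $x$ if and only if $\pi(x')\ne\pi(x)$, so the number is $q$. Among the five families in Theorem \ref{thm:qm}, only the attenuated spaces have both $q\ge2$ and distinct twins.
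\end{proof}

\noindent The isomorphism in Lemma \ref{lem:local} induces a collineation of $U$. This collineation is semilinear, so it is induced by an automorphism of $\mathcal A_q(n,M)$. We may therefore assume that it is the identity. We obtain bijections
\begin{align*}
t_{U,v}:\pi^{-1}(\F v)\to W\qquad\qquad(0\ne v\in U)
\end{align*}
with two properties. First, $t_{U,\lambda v}=\lambda t_{U,v}$. Second, let $u,v\in U$ be independent, and let $a,b,c$ denote the points of a line that lie over $u,v,u+v$. Then
\begin{align}\label{eq:chart}
t_{U,u+v}(c)=t_{U,u}(a)+t_{U,v}(b).
\end{align}
We call this family of bijections a {\it chart} for $U$. A chart followed by an element of ${\rm GL}(W)$ is a chart.

\begin{proposition}\label{prop:coc}
The poset $P$ is the rank $N$ truncation of $P(\Pi,\omega)$ for some cocycle $\omega$. If $\Pi$ is a projective space, we may take $\omega=0$.
\end{proposition}
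\begin{proof}
For a projective space this is Lemma \ref{lem:local}. Let $\Pi$ be a polar space, and choose a chart for each maximal singular subspace. Let $U,U'$ be adjacent in the dual polar graph, so that $\dim U\cap U'=n-1$. For $0\ne v\in U\cap U'$ define $\tau_v=t_{U',v}\circ t_{U,v}^{-1}$. By \eqref{eq:chart}, for independent $u,v$,
\begin{align*}
\tau_{u+v}(a+b)=\tau_u(a)+\tau_v(b)\qquad\qquad(a,b\in W).
\end{align*}
Therefore the map $a\mapsto\tau_v(a)-\tau_v(0)$ is additive and does not depend on $v$. It is linear, since $\tau_{\lambda v}(\lambda a)=\lambda\tau_v(a)$. Call it $g_{UU'}\in{\rm GL}(W)$.

The product of these maps around a closed walk is the identity, provided that the vertices of the walk share a nonzero vector. This applies to every triangle and quadrangle of the dual polar graph, since their vertices share a subspace of dimension at least $n-2$. Every closed walk in that graph decomposes into triangles and quadrangles. Indeed, fix a base vertex. An edge whose ends are equally far from it lies in a triangle with a closer vertex. Two closer neighbors of a vertex have a common neighbor that is closer still; see \cite[Section~9.4]{bcn}. Consequently we can adjust the charts so that every $g_{UU'}$ is the identity.

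The maximal singular subspaces that contain a given $v\ne0$ induce a connected subgraph. So the maps $t_{U,v}$ differ from each other by constants. Select one of them and call it $t_v$, in such a way that $t_{\lambda v}=\lambda t_v$. Write $t_v=t_{U,v}+\sigma_U(v)$ and $\sigma_U(0)=0$. Now \eqref{eq:chart} becomes
\begin{align*}
t_{u+v}(c)=t_u(a)+t_v(b)+\omega(u,v),\qquad \omega(u,v)=\sigma_U(u+v)-\sigma_U(u)-\sigma_U(v).
\end{align*}
For independent $u,v$ the first equation shows that $\omega(u,v)$ does not depend on $U$. For dependent $u,v$ the second gives $\omega(u,v)=0$. So $\omega$ is a cocycle, and the maps $t_v$ identify the sheets with the sections. The result follows from Lemma \ref{lem:sheet}.
\end{proof}

\section{The cocycles on a polar space}

In this section $\Pi$ denotes a polar space of rank $n\ge4$, and $\omega$ denotes a cocycle. A {\it lift} of a singular vector $v$ is a pair $\tilde v=(v,a)$ with $a\in W$. The lifts of the vectors in a singular subspace form a vector space, with
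\begin{align*}
(u,a)+(v,b)=(u+v,\,a+b+\omega(u,v)),\qquad\quad\lambda(u,a)=(\lambda u,\lambda a).
\end{align*}
Thus $\omega$ is a coboundary on $H'$ if and only if the singular vectors of $H'$ can be lifted in a way that is linear on each singular subspace.
\medskip

\noindent Fix singular vectors $e,f$ with $\langle f,e\rangle=1$, and a lift $\tilde e$. Define $H_0=\{e,f\}^\perp$. Let $\Delta$ denote the graph on the singular vectors $u$ with $\langle u,e\rangle=1$, in which distinct vectors are adjacent whenever they are orthogonal.

\begin{lemma}\label{lem:sc}
The graph $\Delta$ is connected, and its closed walks decompose into triangles.
\end{lemma}
\begin{proof}
Call two walks homotopic whenever they differ by triangles. We assign to each vertex a homotopy class of walks from $f$, and check that every edge is compatible with the assignment. Fix a maximal singular subspace $Z$ containing $f$. For $u\in H$ let $u^*$ denote the functional $z\mapsto\langle z,u\rangle$ on $Z$. Call $u\in\Delta$ {\it near} if $e^*\notin\F u^*$, and {\it far} otherwise.

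A near vertex is orthogonal to some vertex of the clique $Z\cap\Delta$. We assign to it the class of walks through this clique. Let $u,u'$ be adjacent near vertices. If $e^*$ is not in the span of $u^*,u'^*$, then some vertex of $Z\cap\Delta$ is orthogonal to both, so the edge is compatible. Otherwise $u^*,u'^*$ are independent. Choose a maximal singular subspace $Z'$ that contains $u,u'$ and has zero intersection with $Z$. Choose $u''\in Z'\cap\Delta$ outside the span of $u,u'$. Then $u^*,u'^*,u''^*$ are independent. So $u''$ is near, and the edges $uu''$, $u'u''$ are of the previous kind. Hence $uu'$ is compatible.

Let $b$ be far. Then $Z_b=\F b+(Z\cap e^\perp)$ is a maximal singular subspace. The far neighbors of $b$ are exactly its neighbors in $Z_b$. Two nonadjacent near neighbors of $b$ give noncollinear points of the polar space $b^\perp/\F b$. These points have a common neighbor outside $Z_b/\F b$, which is represented by a near neighbor of $b$. So the near neighbors of $b$ induce a connected graph, and they all give the same class of walks to $b$. Finally, two adjacent far vertices $b,b'$ lie in a singular subspace of dimension $3$ that is not contained in $Z_b$. So they have a common near neighbor. This shows that $b$ has near neighbors and that the edge $bb'$ is compatible.
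\end{proof}

\begin{lemma}\label{lem:extend}
If $\omega$ is a coboundary on $H_0$, then it is a coboundary on $H$.
\end{lemma}
\begin{proof}
Choose lifts $\tilde v$ for the singular $v\in H_0$, linear on each singular subspace. Lift $v+\lambda e$ to $\tilde v+\lambda\tilde e$. This choice is linear on each singular subspace of $e^\perp$. For adjacent $u,u'\in\Delta$, the vector $u'-u$ is singular and lies in $e^\perp$. Adding its chosen lift carries the lifts of $u$ to the lifts of $u'$. Around a triangle these maps compose to the identity. By Lemma \ref{lem:sc}, we can lift all vertices of $\Delta$ compatibly with these maps. Extend this choice to scalar multiples. A singular subspace $U\not\subseteq e^\perp$ equals $\F u\oplus(U\cap e^\perp)$ for some $u\in\Delta$, so the choice is linear on $U$.
\end{proof}

\begin{proposition}\label{prop:odd}
Assume that $q$ is odd or that $\Pi$ is Hermitean. Then $\omega$ is a coboundary on $H$.
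\end{proposition}
\begin{proof}
Let $g,g',g''$ be singular, with $g',g''$ not orthogonal to $g$. There is a linear isometry $\{g,g'\}^\perp\to\{g,g''\}^\perp$ of the form $v\mapsto v+\lambda(v)g$. Choose a lift $\tilde g$. The map $\tilde v\mapsto\tilde v+\lambda(v)\tilde g$ is linear over each singular subspace, and fixes the lifts of $0$. So the isometry preserves $\omega$ up to a coboundary.

Now let $g=f+a+\mu e$ be singular, with $a\in H_0$ and $\mu\ne0$. Compose the isometries
\begin{align*}
\{e,f\}^\perp\to\{f,g\}^\perp\to\{g,e\}^\perp\to\{e,f\}^\perp.
\end{align*}
The result is the following map on $H_0$:
\begin{align}\label{eq:refl}
v\mapsto v+\frac{\langle v,a\rangle}{\langle f,g\rangle}\,a.
\end{align}
In the alternating case we get all transvections, and these generate a group that contains $-1$. In the orthogonal case we get the reflection in any nonsingular $a$. The product of these reflections over an orthogonal basis is $-1$. In the Hermitean case, fix $\zeta\ne1$ with $\zeta\bar\zeta=1$. For nonsingular $a$ take $\mu=-\langle a,a\rangle/(1-\bar\zeta)$. Then $g$ is singular, and \eqref{eq:refl} multiplies $a$ by $\zeta$. The product of these maps over an orthogonal basis is $\zeta$.

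In each case some scalar $\zeta\ne1$ preserves $\omega$ on $H_0$ up to a coboundary. But $\omega(\zeta u,\zeta v)=\zeta\omega(u,v)$. So $(\zeta-1)\omega$ is a coboundary on $H_0$. Now apply Lemma \ref{lem:extend}.
\end{proof}

\begin{proposition}\label{prop:even}
Assume that $q$ is even and that $\Pi$ is given by a quadratic form $Q$. Let $\kappa$ be as in Definition \ref{def:fam}(iii). Then there exists $w\in W$ such that $\omega+\sqrt\kappa\,w$ is a coboundary on $H$.
\end{proposition}
\begin{proof}
The vertices of $\Delta$ are the vectors $f+a+Q(a)e$ with $a\in H_0$. Those for $a\ne a'$ are adjacent if and only if $Q(a+a')=0$. So $\Delta$ is the Cayley graph of $H_0$ with respect to its nonzero singular vectors.

Let $E$ denote the group generated by the lifts of the singular vectors of $H_0$, subject to the relations $\tilde v\cdot\tilde v'=\tilde v+\tilde v'$ for orthogonal $v,v'$. The lifts of $0$ give a central subgroup, which is an image of $W$. By Lemma \ref{lem:sc} the quotient by this subgroup is $H_0$. Let $\tilde v$ act on the lifts of the vertices $u\in\Delta$ by
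\begin{align*}
\tilde u\mapsto\tilde u+\bigl(\tilde v+\langle u,v\rangle\tilde e\bigr).
\end{align*}
For orthogonal singular $v,v'\in H_0$, the three vectors $u$, $v+\langle u,v\rangle e$, $v'+\langle u,v'\rangle e$ span a singular subspace. Computing over this subspace, we see that the action respects the relations. The lifts of $0$ act faithfully. Therefore $E$ is a central extension of $H_0$ by $W$. It has a factor set $\Omega:H_0\times H_0\to W$ that extends the restriction of $\omega$ to $H_0$.

For $v\in H_0$, let $s(v)\in W$ denote the square of any preimage of $v$ in $E$. Then $s(u+v)+s(u)+s(v)$ is a commutator, so it is additive in each of $u,v$. Also $s$ vanishes on the singular vectors. Multiplication of lifts by $\lambda\ne0$ preserves the relations of $E$, so $s(\lambda v)=\lambda s(v)$.

Let $t:H_0\to\F$ denote the square of a coordinate of $s$, and define $b(u,v)=t(u+v)+t(u)+t(v)$. Write $q=2^h$. The biadditive map $b$ is uniquely a sum of maps $b_{ij}$ $(0\le i,j<h)$ that are semilinear in the two arguments with respect to the powers $2^i$ and $2^j$. Since $b(\lambda u,\lambda v)=\lambda^2b(u,v)$, we have $b_{ij}=0$ unless $2^i+2^j\equiv2\pmod{q-1}$. This congruence forces $i=j=0$. So $t$ is a quadratic form. It vanishes on the nondegenerate quadric of $H_0$, which has rank at least $3$, so $t$ is a multiple of $Q$. Consequently $s=\sqrt Q\,w$ for some $w\in W$.

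The factor set $\Omega+\sqrt\kappa\,w$ now defines a group in which every square is trivial. That extension splits. So there exists $\sigma:H_0\to W$ with
\begin{align*}
\sigma(u+v)+\sigma(u)+\sigma(v)=\omega(u,v)+\sqrt{\kappa(u,v)}\,w
\end{align*}
for all orthogonal singular $u,v\in H_0$. The right-hand side is homogeneous of degree one, and $q-1$ is odd. So the equation still holds if we replace $\sigma(v)$ by $\sum_{\lambda\ne0}\lambda^{-1}\sigma(\lambda v)$. After this change, $\sigma(\lambda v)=\lambda\sigma(v)$. Therefore $\omega+\sqrt\kappa\,w$ is a coboundary on $H_0$. Now apply Lemma \ref{lem:extend}.
\end{proof}

\section{The classification}

We can now give our main result.

\begin{theorem}\label{thm:main}
Let $P$ denote a connected line regular prematroid of rank $N\ge4$. Then the following are equivalent.
\begin{enumerate}
\item[\rm (i)] $P$ is thin.
\item[\rm (ii)] $LR$ and $RL$ commute.
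\item[\rm (iii)] $P$ is the rank $N$ truncation of one of the following posets, of rank $n\ge N$:
\begin{enumerate}
\item[\rm (a)] a Hamming matroid $H(n,m)$, with $m\ge1$;
\item[\rm (b)] an attenuated space $\mathcal A_q(n,M)$, with $M\ge0$;
\item[\rm (c)] an attenuated polar space $\Pi(M)$, with $M\ge0$;
\item[\rm (d)] a twisted attenuated polar space $\widetilde\Pi(M)$, where $\Pi$ is a quadric in characteristic two and $M\ge1$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii) For each irreducible $T$-module $Y$, both matrices act as scalars on $E^*_iY$.\\
(ii)$\Rightarrow$(iii) For $q=1$ use Proposition \ref{prop:q1}. For $q\ge2$ use Propositions \ref{prop:Pi}, \ref{prop:coc}, \ref{prop:odd}, \ref{prop:even}.\\
(iii)$\Rightarrow$(i) By Proposition \ref{prop:thin}.
\end{proof}

\begin{remark}\rm
A stabilizer group on $n$ qubits is an abelian subgroup of the Pauli group that does not contain $-I$. Under inclusion these groups form a poset $P(\Pi,\omega)$, with $q=2$, $M=1$ and $\Pi$ the parabolic quadric of rank $n$. The cocycle $\omega$ records the signs in products of commuting Pauli operators. By \cite{mermin} it is not a coboundary. So for $n\ge4$ this poset is $\widetilde\Pi(1)$.
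\end{remark}

\section{The $Q$-polynomial property}

We now return to the question raised in the introduction. The following is the $Q$-polynomial property of \cite[Section~2]{Lnq} with respect to the vertex $0$, for weights that depend only on the rank. The structures in \cite{Lnq,att} are of this kind.

\begin{definition}\label{def:Q}\rm
Let $A=\sum_{i=0}^N(a_iR+b_iL)E^*_i$, where the $a_i,b_i$ are nonzero real numbers. Assume that $A$ is diagonalizable over $\mathbb R$. We call $A$ {\it $Q$-polynomial} whenever there exist an ordering $V_0,V_1,\ldots$ of its eigenspaces, and a matrix $A^*=\sum_{i=0}^N\theta^*_iE^*_i$ with distinct real $\theta^*_i$, such that $A^*V_j\subseteq V_{j-1}+V_j+V_{j+1}$ for all $j$.
\end{definition}

\noindent In this case $A,A^*$ generate $T$. So they act on each irreducible $T$-module as a tridiagonal pair in the sense of \cite{itt}.

\begin{proposition}\label{prop:Qcomm}
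If $A$ is $Q$-polynomial, then $LR$ and $RL$ commute.
\end{proposition}
\begin{proof}
Let $Y$ denote an irreducible $T$-module, with endpoint $r$ and diameter $\delta$. We have $RL=0$ on $E^*_rY$ and $LR=0$ on $E^*_{r+\delta}Y$. So it suffices to consider $E^*_iY$ with $r<i<r+\delta$. By \cite[Theorems~10.1,~11.1]{itt}, there exist scalars $\beta,\gamma,\varrho$ such that on $Y$,
\begin{align}\label{eq:TD}
[A,\;A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*]=0.
\end{align}
If $\delta\ge3$, these scalars are real and
\begin{align}\label{eq:rec}
\theta^*_{j-2}-\theta^*_{j+1}=(\beta+1)(\theta^*_{j-1}-\theta^*_j)\qquad\qquad(r+2\le j\le r+\delta-1).
\end{align}
If $\delta=2$, then $A$ has three eigenvalues on $Y$, and \eqref{eq:TD} amounts to two linear equations for $\gamma,\varrho$. They can be solved for any real $\beta$, and we take $\beta=2$.

The part of \eqref{eq:TD} that maps $E^*_jY$ to $E^*_{j-1}Y$ is a real linear relation among $RL^2$, $LRL$, $L^2R$, $L$. Write $p=\theta^*_i-\theta^*_{i-1}$ and $p'=\theta^*_{i+1}-\theta^*_i$. For $j=i$, the coefficient of $L^2R$ is a nonzero multiple of $p-(\beta+1)p'$. For $j=i+1$, the coefficient of $RL^2$ is a nonzero multiple of $p'-(\beta+1)p$.

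Suppose that both coefficients vanish. Since $p+p'\ne0$, we get $\beta=0$ and $p=p'$. So $\delta\ge3$, and \eqref{eq:rec} gives $\theta^*_{i-2}=\theta^*_i$ or $\theta^*_{i+2}=\theta^*_i$. This is a contradiction.

If the first coefficient is nonzero, multiply its relation on the left by $R$. If the second is nonzero, multiply its relation on the right by $R$. In either case, $(RL)(LR)$ acts on $E^*_iY$ as a real linear combination of self-adjoint maps. So $RL$ and $LR$ commute there.
\end{proof}

\noindent Let $Y$ denote a thin irreducible $T$-module with endpoint $r$ and diameter $\delta$. For $1\le j\le\delta$, let $x_j(Y)$ denote the eigenvalue of $LR$ on $E^*_{r+j-1}Y$.

\begin{lemma}\label{lem:prop}
Assume that $A$ is $Q$-polynomial. Let $Y,Y'$ denote thin irreducible $T$-modules with the same endpoint $r$ and the same diameter $\delta\ge2$. Then the sequences $x_j(Y)$ and $x_j(Y')$ are proportional.
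\end{lemma}
\begin{proof}
The pair $A,A^*$ acts on $Y$ as a Leonard pair. Let $\vartheta_0,\vartheta_1$ denote the first two eigenvalues of $A$ on $Y$, and let $g$ denote an eigenvector for $\vartheta_0$. The vector $g$ generates $Y$ under $A^*$, so the vectors $E^*_{r+j}g$ form a basis of $Y$. Moreover $(A^*-\xi)g$ is an eigenvector for $\vartheta_1$, for some scalar $\xi$.

In this basis $A$ is tridiagonal with zero diagonal. Let $C_j,B_j$ denote the entries to the left and right of the diagonal in row $j$, with $C_0=B_\delta=0$. Write $\phi_j=\theta^*_{r+j}$ and $\xi'=(\vartheta_0-\vartheta_1)\xi$. Then
\begin{align*}
C_j+B_j=\vartheta_0,\qquad\quad C_j\phi_{j-1}+B_j\phi_{j+1}=\vartheta_1\phi_j+\xi'\qquad\quad(0\le j\le\delta).
\end{align*}
We have $\vartheta_0=B_0\ne0$. The equations for $j=0,\delta$ determine $\vartheta_1/\vartheta_0$ and $\xi'/\vartheta_0$ in terms of the $\phi_j$. The others then determine $C_j/\vartheta_0$ and $B_j/\vartheta_0$. Finally $B_{j-1}C_j=a_{r+j-1}b_{r+j}\,x_j(Y)$. So $x_j(Y)/\vartheta_0^2$ depends only on $r,\delta,j$.
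\end{proof}

\begin{theorem}\label{thm:Q}
Let $P$ denote a connected line regular prematroid of rank $N\ge4$. Assume that $P$ is uniform, or that $P$ has a $Q$-polynomial matrix $A$ as in Definition \ref{def:Q}. Then $P$ is one of the following:
\begin{enumerate}
\item[\rm (i)] the rank $N$ truncation of a Boolean algebra or of a projective geometry;
\item[\rm (ii)] a Hamming matroid $H(N,m)$;
\item[\rm (iii)] an attenuated space $\mathcal A_q(N,M)$;
\item[\rm (iv)] a classical polar space of rank $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:uni} or Proposition \ref{prop:Qcomm}, the equivalent conditions of Theorem \ref{thm:main} hold. In particular $P$ is thin.

On $E^*_1V$ the matrix $LR-u_1I$ is the adjacency matrix of the collinearity graph. Let $\eta$ denote an eigenvalue of this graph other than its valency. Then there exist an irreducible $T$-module $Y$ with endpoint $1$, and a unit eigenvector $f\in E^*_1Y$ for $\eta$. For $1\le j<N$, the entry of $R^jf$ at an element $x$ of rank $j+1$ is $[1][2]\cdots[j]\sum_{d\in x}f(d)$. The number of elements of rank $j+1$ above a line is constant, and the number above a point is $u_1/[j]$ times as large. Therefore
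\begin{align}\label{eq:norm}
x_1(Y)\cdots x_j(Y)=\|R^jf\|^2=K_j\bigl(u_1+[j]\eta\bigr)
\end{align}
when $j$ is at most the diameter of $Y$. The second equation holds for all $1\le j<N$, and $K_j>0$ does not depend on $\eta$. In particular, $Y$ has diameter $N-1$ whenever $\eta>-u_1/[N-1]$.

For each poset in Theorem \ref{thm:main}(iii), the collinearity graph is obtained from a complete graph or a polar graph by replacing each vertex with $m$ twins. So its eigenvalues other than the valency are as follows \cite{bcn}:
\begin{itemize}
\item $-u_1/[n-1]$, in all cases;
\item $0$, if $m>1$;
\item $m(q^{n-1}-1)$, if the base geometry is a polar space.
\end{itemize}
The last of these is less than $u_1$, since in the polar case $u_1=m[n-1](q^{n+\varepsilon-2}+1)$ for some $\varepsilon\ge0$.

Suppose that $P$ is not listed in (i)--(iv). Then either $n>N$ and at least two of these eigenvalues occur, or all three occur. In both cases there are distinct eigenvalues $\eta=au_1$ and $\eta'=bu_1$ with
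\begin{align*}
-1/[N-1]<b\le0\le a<1,
\end{align*}
and $a=0$ if $q=1$. The corresponding modules $Y,Y'$ have endpoint $1$ and diameter $N-1$. By Theorem \ref{thm:uni} or Lemma \ref{lem:prop}, they have the same ratio $x_2/x_1$. By \eqref{eq:norm}, this means that
\begin{align*}
0&=\bigl(1+(q+1)b\bigr)(1+a)^2-\bigl(1+(q+1)a\bigr)(1+b)^2\\
&=(b-a)\bigl(q-1-a-b-(q+1)ab\bigr).
\end{align*}
The first factor is nonzero and the second is positive, for a contradiction.
\end{proof}

\section{Comments on the hypotheses}

We finish by describing the limits of these results.
\medskip

\noindent Theorem \ref{thm:main} is false for $N=3$. Consider the Steiner system $S(3,6,22)$. Take its $77$ blocks as points, its $231$ pairs as lines, and its $22$ elements as planes, with a least element adjoined. This is a connected $4$-line regular prematroid of rank $3$, with $u_1=15$ and $u_2=2$. Whenever $\nu(y,y')$ is defined for two lines, it equals $2$. So $LR$ and $RL$ commute by Lemma \ref{lem:C}. This poset is not a truncation of any poset in Theorem \ref{thm:main}(iii), because none of those with $q=4$ has $77$ points.
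\medskip

\noindent Line regularity cannot be omitted. On the direct product of $k\ge2$ copies of $L_2(q)$, the matrix $LR-RL$ acts on $E^*_iV$ as the scalar $(q+1)(k-i)$. So $LR$ and $RL$ commute. This lattice has lines of sizes $2$ and $q+1$. We have not classified the prematroids that fail to be line regular.
\medskip

\noindent Theorem \ref{thm:Q} gives a necessary condition. We do not claim that every poset in its list is $Q$-polynomial, and we have not considered weights that vary within a rank.

\end{document}
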